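\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,lmodern}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},noitemsep,topsep=2pt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}

\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\exc}{exc}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\lt}{\vartriangleleft}
\newcommand{\lte}{\trianglelefteq}
\let\le\leqslant
\let\ge\geqslant
\let\nleq\nleqslant

\title{The smallest planar posets of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A poset is planar if its Hasse diagram can be drawn without crossings.
In 1981, Kelly showed that planar posets have unbounded dimension, and his construction reaches dimension $t$ with $4t-6$ elements.
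Hiraguchi's inequality says that $2t$ elements are necessary, with or without planarity.
We prove that Kelly's construction is exactly optimal for all sufficiently large $t$.
Equivalently, every planar poset with $n$ elements has dimension at most $(n+6)/4$ once $n$ is large enough.
The proof rests on a sharp inequality, valid for posets of every size, for the incomparable pairs that are exposed to two elements on a common face of the cover graph.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All posets considered here are finite.
The \emph{dimension} $\dim(P)$ of a poset $P$, introduced by Dushnik and Miller~\cite{DM41}, is the least positive integer $d$ such that the order of $P$ is the intersection of $d$ linear orders.
A poset is \emph{planar} if it has a \emph{planar diagram}, that is, a crossing-free drawing in which each cover relation $x<y$ is a curve rising monotonically from $x$ to $y$.

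How many elements does a planar poset need in order to have dimension $t$?
We recall this question from the open problems in Trotter's lectures on planar posets, although we cannot point to a printed source.
We answer it for all but finitely many $t$.

\begin{theorem}\label{thm:main}
There is an integer $n_0$ such that every planar poset $P$ with $n\ge n_0$ elements satisfies
\[\dim(P)\le \frac{n+6}{4}.\]
\end{theorem}

\begin{theorem}\label{thm:smallest}
For every sufficiently large integer $t$, the minimum number of elements in a planar poset of dimension $t$ is exactly $4t-6$.
\end{theorem}

Without planarity, the answer is classical.
Hiraguchi~\cite{H55} proved that a poset with $n\ge4$ elements has dimension at most $n/2$.
Equality holds for the \emph{standard example} $S_t$, whose elements are $a_1,\dots,a_t,b_1,\dots,b_t$ and whose only strict relations are $a_i<b_j$ for $i\ne j$.
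Bogart and Trotter~\cite{BT73} showed that for $t\ge4$ this is the only poset with $2t$ elements and dimension $t$.
A stability version is due to Bir\'o, Hamburger, P\'or, and Trotter~\cite{BHPT16}.

The standard example $S_t$ is planar only for $t\le4$, but Kelly~\cite{K81} embedded each $S_t$ in a planar poset.
The \emph{Kelly poset} of order $t$ adds two chains $v_2<\dots<v_{t-1}$ and $u_{t-1}<\dots<u_2$ to $S_t$.
Here $v_i$ is above $a_1,\dots,a_i$ and below $b_{i+1},\dots,b_t$, while $u_i$ is above $a_i,\dots,a_t$ and below $b_1,\dots,b_{i-1}$.
Each of $v_{t-1}$ and $u_2$ has a single upper cover, so both can be deleted without losing planarity (Observation~\ref{obs:delete}).
What remains is a planar poset with $4t-6$ elements and dimension at least $t$.
Thus, Theorem~\ref{thm:smallest} follows from Theorem~\ref{thm:main}.
Some restriction on the size is necessary in both statements, since $S_4$ is planar and has only $8$ elements.

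The dimension of a planar poset has been bounded in terms of several other parameters.
Trotter and Moore~\cite{TM77} proved that it is at most $3$ in the presence of a least element, and Trotter and Wang~\cite{TW16} proved that it is at most $2m+1$ when there are $m$ minimal elements.
Joret, Micek, and Wiechert~\cite{JMW17} obtained the bound $192h+96$ for height $h$.
Blake, Hodor, Micek, Seweryn, and Trotter bounded it by a polynomial in the order of a largest standard example~\cite{PD1}, and then by $96k+672$, where $k$ is the largest order of a Kelly subposet~\cite{PD2}.
In terms of the number $n$ of elements, we are not aware of an earlier bound of the form $(\frac12-\varepsilon)n$.

The exact constant in Theorem~\ref{thm:main} comes from the next result, which needs no assumption on the size and no diagram.
For elements $w$ and $z$ of a poset, call an incomparable pair $(x,y)$ \emph{exposed} to $(w,z)$ if $x\le z$ and $w\le y$.

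\begin{theorem}\label{thm:exposed}
Let $w$ and $z$ be incomparable elements of a poset $P$, and suppose that the cover graph of $P$ together with the edge $wz$ is planar.
Then there is a family of at most $(|P|+2)/4$ linear extensions of $P$ such that every pair $(x,y)$ exposed to $(w,z)$ has $y<x$ in one of them.
\end{theorem}

The poset with $4t-6$ elements described above attains this bound for $(w,z)=(a_1,b_1)$.
Pairs exposed to two elements on a common face were studied, under the name \emph{doubly exposed}, by Kozik, Micek, and Trotter~\cite{KMT19} and by Gorsky and Seweryn~\cite{GS21}, with the aim of bounding dimension in terms of height.

The value of $n_0$ given by our proof is enormous, and we do not determine the smallest planar posets of dimension $t$ for small $t\ge5$.
We also leave open whether Theorem~\ref{thm:main} holds for all posets with planar cover graphs.

\section{Outline of the paper}\label{sec:outline}

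In this section, we derive Theorem~\ref{thm:main} from two lemmas, and then we describe their proofs.
Standard terminology and all the results that we quote are collected in Section~\ref{sec:prelim}.
Words such as edge, neighbor, and connected refer to the cover graph.
We write $\up x$ and $\dn x$ for the sets of elements $y$ with $y\ge x$ and with $y\le x$, respectively.

In a Kelly poset, the two elements $v_i$ and $u_{i+1}$ separate the cover graph, and relations pass through them in opposite directions.
We look for such a separation in an arbitrary planar poset.
A \emph{waist} of a poset $P$ is a tuple $(v,u,E_1,E_2)$, where $v$ and $u$ are incomparable elements and $E_1,E_2$ are sets of elements such that
\begin{enumerate}[label=\textup{(w\arabic*)}]
\item $E_1\cup E_2=P$, $E_1\cap E_2=\{u,v\}$, and every edge has both ends in $E_1$ or both ends in $E_2$;
\item $\up v\cup\dn u\subseteq E_1$ and $\dn v\cup\up u\subseteq E_2$;
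\item each of $E_1$ and $E_2$ contains a path between $u$ and $v$.
\end{enumerate}
The \emph{defect} of the waist is the number of elements incomparable with both $u$ and $v$.

\begin{lemma}\label{lem:waist}
Let $P$ be a planar poset with a waist $(v,u,E_1,E_2)$ of defect $\delta$.
If $|E_1|,|E_2|\ge 8\delta+30$, then $\dim(P)\le(|P|+6)/4$.
\end{lemma}

To find a waist of small defect, we repeatedly shrink the poset while keeping track of its \emph{excess}
\[\exc(P)=4\max\{\dim(P),3\}-|P|.\]
A poset $P'$ is a \emph{reduct} of $P$ if its elements are elements of $P$ and, whenever $q$ covers $p$ in $P'$, there is a witnessing path from $p$ to $q$ in $P$ with no internal element in $P'$.
Every subposet is a reduct, and a reduct of a reduct is a reduct.
We say that $P'$ \emph{keeps} a set $\Sigma$ if it contains $\Sigma$ and orders $\Sigma$ in the same way as $P$ does.

A \emph{collar} is a connected or empty set of elements, at most four of which have a neighbor outside the set.
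A waist $(v,u,E_1,E_2)$ is \emph{$L$-long} if there is a collar $\Sigma$ containing $u$ and $v$ such that every element of $\Sigma$ is comparable with $u$ or $v$, and each of $\Sigma\cap E_1$ and $\Sigma\cap E_2$ is connected and has at least $L$ elements.

\begin{lemma}\label{lem:reduction}
For every positive integer $L$, there is a positive integer $N(L)$ with the following property.
Let $P$ be a planar poset and let $\Sigma_0$ be a collar with $|P\setminus\Sigma_0|\ge N(L)$.
Then $P$ has a planar reduct $P'$ that keeps $\Sigma_0$ and satisfies $|P'|<|P|$ and $\exc(P')\ge\exc(P)$.
Moreover, either $\exc(P')\ge\exc(P)+L$, or $P$ has an $L$-long waist.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Repeated application of Lemma~\ref{lem:reduction} with $L=1$ and $\Sigma_0=\emptyset$ turns any planar poset into one with fewer than $N(1)$ elements, without decreasing the excess.
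Hence, every planar poset has excess at most $4N(1)+12$.

Let $L=8N(1)+30$ and $n_0=N(L)$.
Suppose that a planar poset $P$ with $n\ge n_0$ elements has $\dim(P)>(n+6)/4$, so that $\exc(P)\ge7$.
No planar poset has excess $7+L$ or more.
Therefore, by Lemma~\ref{lem:reduction}, $P$ has an $L$-long waist $(v,u,E_1,E_2)$, with a collar $\Sigma$.

Let $P'$ be a smallest planar reduct of $P$ that keeps $\Sigma$ and has excess at least $7$.
Every relation of $P'$ holds in $P$, so the edges of $P$ within $\Sigma$ are still edges of $P'$.
By the definition of a reduct, $\Sigma$ is a collar of $P'$ and $(v,u,E_1\cap P',E_2\cap P')$ is a waist of $P'$.
The minimality of $P'$ and Lemma~\ref{lem:reduction} give $|P'\setminus\Sigma|<N(1)$.
Thus, this waist has defect less than $N(1)$, and both its sides have at least $L$ elements.
Lemma~\ref{lem:waist} yields $\exc(P')\le6$, a contradiction.
\end{proof}

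Section~\ref{sec:exposed} contains the proofs of Theorem~\ref{thm:exposed} and Lemma~\ref{lem:waist}.
We order $\dn z$ and $\up w$ from left to right, following Kozik, Micek, and Trotter~\cite{KMT19}.
Then we color each exposed pair by the largest number of consecutive copies of $S_2$ that precede it.
This coloring is adapted from~\cite{PD2}, where the color counts the ``cycle edges'' on a path in an auxiliary digraph.
The main new step is an exact count: $k$ consecutive copies of $S_2$ force $4k+2$ elements.

Sections~\ref{sec:frames} and~\ref{sec:rings} contain the proof of Lemma~\ref{lem:reduction}.
If the dimension is linear in the size, then a theorem from~\cite{PD2} supplies a Kelly subposet of linear order, and from it we obtain many short concentric cycles.
The part of the poset between two distant cycles is modeled by what we call a frame.
A frame that needs $d$ linear extensions of its own has at least $4d$ elements.
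If many frames have substantially more, we cut them out and the excess grows.
Otherwise, some frame is almost tight, and we show that it contains a long waist.

\section{Preliminaries}\label{sec:prelim}

For integers $a$ and $b$, we write $[a,b]=\{a,\dots,b\}$ and $[b]=[1,b]$.

\subsection{Posets}
We identify a set of elements with the subposet that it induces.
The words \emph{above} and \emph{below} refer to the order and allow equality.
The \emph{cover graph} of $P$ has an edge $xy$ whenever $y$ covers $x$; this edge \emph{leaves} $x$ and \emph{enters} $y$.
A \emph{witnessing path} from $x$ to $y$ is a path in the cover graph that increases from $x$ to $y$, possibly with $x=y$.
If $W$ is a witnessing path, then $W[x,y]$ is its subpath from $x$ to $y$.
A set $V$ is \emph{autonomous} if each element outside $V$ is below all of $V$, above all of $V$, or incomparable with all of $V$.

\subsection{Dimension}
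Let $\Inc(P)$ be the set of ordered incomparable pairs of $P$.
A set $I\subseteq\Inc(P)$ is \emph{reversible} if some linear extension has $y<x$ for all $(x,y)\in I$.
Thus, $\dim(P)$ is the least positive number of reversible sets covering $\Inc(P)$.
A \emph{strict alternating cycle} is a sequence of $s\ge2$ incomparable pairs $(a_1,b_1),\dots,(a_s,b_s)$ such that $a_i\le b_j$ exactly when $j\equiv i+1\pmod s$.
Trotter and Moore~\cite{TM77} showed that a set is reversible if and only if it contains no strict alternating cycle.
In particular, reversibility is the same in $P$ and in any subposet containing the pairs, and we have the following.

\begin{obs}\label{obs:rev}
Let $I,I_1,\dots,I_r\subseteq\Inc(P)$.
\begin{enumerate}
\item\label{rev:rect} If $x\nleq y'$ for all $(x,y),(x',y')\in I$, then $I$ is reversible.
This applies when the pairs of $I$ share their first element, or their second element.
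\item\label{rev:merge} If $I_1,\dots,I_r$ are reversible, and $x\nleq y'$ whenever $(x,y)\in I_i$, $(x',y')\in I_j$, and $i>j$, then $I_1\cup\dots\cup I_r$ is reversible.
\end{enumerate}
\end{obs}

We quote three theorems.

\begin{theorem}[Hiraguchi, see~\cite{Tro92}]\label{thm:hiraguchi}
Let $P$ be a poset.
\begin{enumerate}
\item If a minimal element $x$ and a maximal element $y$ are incomparable, then $\dim(P)\le1+\dim(P\setminus\{x,y\})$.
\item If $V$ is autonomous and $v\in V$, then $\dim(P)=\max\{\dim(V),\dim((P\setminus V)\cup\{v\})\}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Trotter and Moore~\cite{TM77}]\label{thm:zero}
A planar poset with a least or a greatest element has dimension at most $3$.
Hence, $\dim(\up x)\le3$ and $\dim(\dn x)\le3$ for every element $x$ of a planar poset.
\end{theorem}

The third is~\cite[Theorem~5]{PD2}, applied to the set of all incomparable pairs within $Q$.

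\begin{theorem}[Blake, Hodor, Micek, Seweryn, and Trotter~\cite{PD2}]\label{thm:kelly}
Let $P$ be a planar poset, let $Q\subseteq P$, and let $k\ge3$.
If $\dim(Q)>96k+576$, then there are $a_1,\dots,a_k,b_1,\dots,b_k\in Q$ and $u_2,\dots,u_{k-1},v_2,\dots,v_{k-1}\in P$ such that $a_i$ and $b_i$ are incomparable for $i\in[k]$,
\[a_1\le v_2\le\dots\le v_{k-1}\le b_k,\qquad a_k\le u_{k-1}\le\dots\le u_2\le b_1,\]
and $a_i<v_i<b_{i+1}$ and $a_i<u_i<b_{i-1}$ for $i\in[2,k-1]$.
\end{theorem}

\subsection{Planarity}
Planar graphs are drawn on the sphere, and the \emph{sides} of a cycle are the two components of its complement.
We use two standard consequences of the Jordan Curve Theorem.
First, two paths that run on the same side of a cycle, and whose ends alternate along the cycle, have a common vertex.
Second, three internally disjoint paths between two vertices have opposite clockwise cyclic orders at these two vertices.

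\begin{obs}\label{obs:delete}
If an element $p$ of a planar poset $P$ has exactly one upper cover, then $P\setminus\{p\}$ is planar.
\end{obs}

Indeed, we can prolong the edges entering $p$ alongside the edge leaving $p$, and then erase the curves that do not represent cover relations.

The next proposition replaces a set with few neighbors by a set of bounded size, in the spirit of protrusion replacement~\cite{BFLPST16}.
The count of branching vertices is familiar from distance preservers~\cite{CE06}.

\begin{proposition}\label{prop:replace}
Let $P$ be a planar poset, and let $S\subseteq P$ have at most $K$ neighbors outside $S$.
\begin{enumerate}
\item\label{replace:pairs} The incomparable pairs with exactly one element in $S$ can be covered by $2^{K+1}$ reversible sets.
\item\label{replace:reduct} Some planar reduct of $P$ keeps $P\setminus S$ and contains at most $K^4$ elements of $S$.
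\end{enumerate}
\end{proposition}
\begin{proof}
Let $D$ be the set of neighbors of $S$ outside $S$.
Group the pairs $(x,y)$ with $x\in S$ and $y\notin S$ according to $\up x\cap D$.
This set determines $\up x\setminus S$, so each group is reversible by Observation~\ref{obs:rev}\ref{rev:rect}.
The pairs with $x\notin S$ and $y\in S$ are handled dually, which proves~\ref{replace:pairs}.

For~\ref{replace:reduct}, give the edges distinct powers of $2$ as weights.
For all $p,q\in D$, choose the lightest witnessing path from $p$ to $q$ whose interior is nonempty and lies in $S$, if there is one.
Lightest paths are unique, so the elements of $S$ shared by two chosen paths form a subpath of both.
Erase the elements of $S$, and the edges incident with $S$, that lie on no chosen path.
A remaining element of $S$ with two entering or two leaving edges is an end of one of the shared subpaths.
Hence, there are at most $2\binom{K^2}{2}\le K^4$ such elements.
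Suppress all other remaining elements of $S$.
The result is a crossing-free drawing of a digraph with rising curves, and its reachability order is the required reduct.
\end{proof}

\section{Exposed pairs: chains of crosses}\label{sec:exposed}

Until the end of Subsection~\ref{ssec:count}, fix $P$, $w$, and $z$ as in Theorem~\ref{thm:exposed}, and fix a planar drawing of the cover graph with the edge $wz$.
Let $X=\dn z$ and $Y=\up w$.
These sets are disjoint, and no element of $Y$ is below an element of $X$.
Reversing the order of $P$ exchanges $X$ and $Y$, so every statement below has a dual.

\subsection{Left and right}
A \emph{$Y$-tree} $T$ is obtained by choosing, for every $y\in Y\setminus\{w\}$, a lower cover in $Y$ as the parent of $y$.
It is rooted at $w$, and $T[y]$ denotes its path between $y$ and the root.
Order the children of each vertex clockwise, starting from the edge to the parent, or from $wz$ at the root.
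Let $<_T$ be the resulting depth-first preorder of $Y$.
We define an \emph{$X$-tree} $S$ rooted at $z$, its paths $S[x]$, and the order $<_S$ in the same way, with upper covers as parents and again clockwise.

Propositions~\ref{prop:crossing} and~\ref{prop:transitive} are close to statements in~\cite{KMT19}.
We prove them in the form that we need.

\begin{proposition}\label{prop:crossing}
Let $x,x'\in X$ be incomparable with $x<_Sx'$, and let $y,y'\in Y$ be incomparable with $y<_Ty'$.
Let $Q$ and $Q'$ be witnessing paths from $x$ to $y$ and from $x'$ to $y'$.
Then some element $e$ satisfies one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $e\in Q\cap Q'$;
\item $e\in Q\cap X$ and $x'\le e$;
\item $e\in Q\cap Y$ and $e\le y'$;
\item $e\in Q'\cap X$ and $x\le e$;
\item $e\in Q'\cap Y$ and $e\le y$.
\end{enumerate}
Each of \textup{(a), (c), (d)} implies $x\le y'$, and each of \textup{(a), (b), (e)} implies $x'\le y$.
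\end{proposition}
\begin{proof}
The last sentence is immediate.
Suppose that none of (a)--(e) holds.
Then $Q$ avoids $Q'\cup S[x']\cup T[y']$, and $Q'$ avoids $S[x]\cup T[y]$.
Let $p$ be the nearest common ancestor of $x$ and $x'$ in $S$, and let $q$ be that of $y$ and $y'$ in $T$.
Let $\Gamma_0$ be the path formed by $S[p]$, the edge $zw$, and $T[q]$.
Walk from $p$ to $x$ in $S$, then along $Q$, and then from $y$ to $q$ in $T$.
This walk contains a path $\Gamma$ from $p$ to $q$ with the same first and last edge.
Define $\Gamma'$ likewise from $x'$, $Q'$, and $y'$.
The paths $\Gamma_0,\Gamma,\Gamma'$ are internally disjoint, and they appear in this clockwise order at both $p$ and $q$.
This is impossible.
\end{proof}

In particular, for all $x,x'\in X$ and $y,y'\in Y$,
\begin{equation}\label{eq:monge}
\text{if $x<_Sx'$, $y<_Ty'$, $x\le y$, and $x'\le y'$, then $x\le y'$ or $x'\le y$.}
\end{equation}
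(This is trivial when $x,x'$ or $y,y'$ are comparable.)

For $x,x'\in X$, write $x\lt x'$ if $x<_Sx'$ and neither of $\up x\cap Y$ and $\up x'\cap Y$ contains the other.
Dually, for $y,y'\in Y$, write $y\lt y'$ if $y<_Ty'$ and neither of $\dn y\cap X$ and $\dn y'\cap X$ contains the other.
Elements related by $\lt$ are incomparable in $P$.
By~\eqref{eq:monge},
\begin{equation}\label{eq:flip}
\text{if $x\le y$, $x'\le y'$, $x\nleq y'$, and $x'\nleq y$, then } x\lt x'\iff y'\lt y.
\end{equation}
The trees $S$ and $T$ can be chosen independently.
Therefore, \eqref{eq:flip} shows that $\lt$ does not depend on the choice of the trees.
We write $\lte$ for ``$\lt$ or $=$''.

\begin{proposition}\label{prop:transitive}
The relation $\lt$ is transitive on $X$ and on $Y$.
\end{proposition}
\begin{proof}
By duality, it suffices to consider $x\lt x'\lt x''$ in $X$.
Choose $y_1,y_2\in Y$ with $x\le y_1$, $x'\nleq y_1$, $x'\le y_2$, and $x''\nleq y_2$.
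By~\eqref{eq:monge}, if $y_1<_Ty_2$ then $x\le y_2$, and if $y_2<_Ty_1$ then $x''\nleq y_1$.
So some element of $Y$ is above $x$ and not above $x''$.
Next, choose $y_3,y_4\in Y$ with $x'\le y_3$, $x\nleq y_3$, $x''\le y_4$, and $x'\nleq y_4$.
By~\eqref{eq:monge}, if $y_3<_Ty_4$ then $x''\le y_3$, and if $y_4<_Ty_3$ then $x\nleq y_4$.
So some element of $Y$ is above $x''$ and not above $x$.
\end{proof}

\begin{proposition}\label{prop:between}
Let $s,y,y',y''\in Y$ with $y\lte y'\lte y''$, and let $Q$ and $Q''$ be witnessing paths from $s$ to $y$ and to $y''$.
Then every witnessing path from $w$ to $y'$ meets $Q\cup Q''$.
In particular, $s\le y'$.
\end{proposition}
\begin{proof}
Suppose that a witnessing path from $w$ to $y'$ avoids $Q\cup Q''$.
Choose a $Y$-tree $T$ that contains this path and in which every element of $(Q\cup Q'')\setminus\{s\}$ has its parent in $Q\cup Q''$.
The subtree rooted at $s$ is an interval of $<_T$ containing $y$ and $y''$ but not $y'$, a contradiction.
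\end{proof}

\subsection{Covering the exposed pairs}
A \emph{cross} is a tuple $(x,x',y,y')\in X^2\times Y^2$ with
\[x\lt x',\qquad x\le y',\qquad x'\le y,\qquad x\nleq y,\qquad x'\nleq y'.\]
By~\eqref{eq:flip}, it also satisfies $y\lt y'$.
A \emph{chain of crosses} of length $k$ is a sequence of crosses $(x_g,x_g',y_g,y_g')$, $g\in[k]$, such that $x_g'\lte x_{g+1}$ and $y_g'\lte y_{g+1}$ for all $g<k$.

\begin{proposition}\label{prop:cover}
If no chain of crosses is longer than $k$, then the pairs exposed to $(w,z)$ can be covered by $k+1$ reversible sets.
\end{proposition}
\begin{proof}
For an exposed pair $(a,b)$, let $r(a,b)$ be the largest length of a chain whose last cross $(x,x',y,y')$ satisfies $x'\lte a$ and $y'\lte b$, or $0$ if there is none.
We show that $r$ is not constant on any strict alternating cycle $(a_1,b_1),\dots,(a_s,b_s)$ of exposed pairs.

The relation $\lt$ linearly orders the $a_i$ and the $b_i$, and by~\eqref{eq:flip}, $a_i\lt a_j$ if and only if $b_{j+1}\lt b_{i+1}$.
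We may assume that $a_1$ comes first among the $a_i$.
If $a_s\lte a_2$, consider the cross $(a_1,a_s,b_1,b_2)$.
Otherwise $a_2\lt a_s$, so $b_1\lt b_3$, and we consider the cross $(a_1,a_2,b_3,b_2)$.
In both cases, appending this cross to a chain counted by $r(a_1,b_1)$ gives a chain counted by $r(a_2,b_2)$.
Hence, $r(a_2,b_2)>r(a_1,b_1)$.
\end{proof}

\subsection{Counting the elements}\label{ssec:count}
Fix a chain of crosses $(x_g,x_g',y_g,y_g')$, $g\in[k]$, with $k\ge1$.
Our goal is to find $4k+2$ elements in $P$.

The \emph{span} of $s\in X$ is the set of all $g\in[k]$ with $x_g,x_g'\le s$.
The \emph{span} of $s\in Y$ is the set of all $g\in[k]$ with $s\le y_g,y_g'$.
The nonempty spans of elements of $X$ are called \emph{$X$-spans}, and \emph{$Y$-spans} are defined likewise.
By Proposition~\ref{prop:between} and its dual, every span is an interval of integers.
We use this proposition without further mention whenever we locate a span.

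\begin{proposition}\label{prop:intersection}
If $[m,e]$ and $[a,b]$ are $Y$-spans with $m\le a\le e<b$, then $[a,e]$ is a $Y$-span.
\end{proposition}
\begin{proof}
We may assume that $m<a$.
Let $s,s'\in Y$ have spans $[m,e]$ and $[a,b]$.
Then $s\nleq s'$ and $s'\nleq y_m$.
Take a witnessing path from $w$ through $s'$ to $y_a$.
By Proposition~\ref{prop:between}, it contains an element $c\ge s$ with $c\le y_m$ or $c\le y_e'$.
As $s\nleq s'$, we have $c\ge s'$.
Hence, $c\nleq y_m$, and so $c\le y_e'$.
The span of $c$ contains $[a,e]$ and is contained in the spans of $s$ and $s'$.
\end{proof}

We try to charge two spans to each $h\in[k]$.
Let $A_Y(h)$ be the set of left ends of the $Y$-spans containing $h$.
The span of $w$ shows that $1\in A_Y(h)$.
Let $m_Y(h)$ be the least left end of a $Y$-span with right end $h-1$, or $m_Y(h)=h$ if there is no such span.
Finally, let
\[C_Y(h)=\{a\in A_Y(h):a\ge m_Y(h)\}.\]
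Define $A_X(h)$, $m_X(h)$, and $C_X(h)$ dually.

\begin{proposition}\label{prop:charge}
There are at least $\sum_{h\in[k]}|C_Y(h)|$ distinct $Y$-spans.
\end{proposition}
\begin{proof}
To each $(a,h)$ with $a\in C_Y(h)$, assign the shortest $Y$-span with left end $a$ that contains $h$.
Suppose that $a\in C_Y(h)\cap C_Y(h')$ with $h<h'$.
Then $m_Y(h')\le a\le h'-1$, so $[a,h'-1]$ is a $Y$-span by Proposition~\ref{prop:intersection}.
Thus, the span assigned to $(a,h)$ does not contain $h'$, and the assignment is injective.
\end{proof}

\begin{proposition}\label{prop:weak}
For every $h\in[k]$, we have $\max A_X(h)\ge m_Y(h)$ and $\max A_Y(h)\ge m_X(h)$.
\end{proposition}
\begin{proof}
By duality, it suffices to prove the first inequality.
Let $g=m_Y(h)-1$, and assume that $g\ge1$, as otherwise there is nothing to prove.

We first find $y\in Y$ such that $x_h\le y$, $y\lte y_g$, and $y$ is not above both $x_g$ and $x_g'$.
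If $x_h\le y_g$, take $y=y_g$.
Otherwise $x_h\ne x_g'$, so $x_g'\lt x_h$, and some $y\in Y$ is above $x_h$ and not above $x_g'$.
Then $y\lt y_g$ by~\eqref{eq:flip}.

Apply Proposition~\ref{prop:crossing} to paths from $x_h$ to $y$ and from $x_h'$ to $y_h$.
Since $x_h\nleq y_h$, we get (b) or~(e).
In case (e), the element $e\in Y$ is below $y$ and $y_h$ and above $x_h'$.
Its span contains $[g,h-1]$ but not $h$, contrary to $g<m_Y(h)$.
In case (b), the element $e\in X$ is above $x_h$ and $x_h'$ and below $y$.
Its span contains $h$ but not $g$, so $\max A_X(h)\ge g+1$.
\end{proof}

Call $h\in[k]$ \emph{deficient} if $|C_X(h)|+|C_Y(h)|\le1$.
A deficient index $h$ has \emph{type $Y$} if $C_Y(h)=\emptyset$, and \emph{type $X$} if $C_X(h)=\emptyset$.
Each deficient index is paid for by an element outside $X\cup Y$.

\begin{proposition}\label{prop:deficient}
Let $h$ be deficient of type $Y$, and let $f=m_X(h)-1$.
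Then $|C_X(h)|=1$, $m_X(h)\notin A_X(h)$, $f\ge1$, and there is an element $c(h)\notin X\cup Y$ with
\[x_f',x_h'\le c(h)\le y_f,y_h.\]
Dually, let $h$ be deficient of type $X$, and let $f=m_Y(h)-1$.
Then $|C_Y(h)|=1$, $f\ge1$, and there is an element $c(h)\notin X\cup Y$ with $x_f,x_h\le c(h)\le y_f',y_h'$.
\end{proposition}
\begin{proof}
Let $h$ have type $Y$.
By Proposition~\ref{prop:weak} and since $C_Y(h)=\emptyset$,
\[m_X(h)\le\max A_Y(h)<m_Y(h)\le\max A_X(h).\]
So $\max A_X(h)$ belongs to $C_X(h)$, and it is the only member of $C_X(h)$.
Hence, $m_X(h)\notin A_X(h)$, and in particular $f\ge1$.

Apply Proposition~\ref{prop:crossing} to paths from $x_f'$ to $y_f$ and from $x_h'$ to $y_h$.
In case (b), the $X$-span of $e$ contains $[f+1,h]$ but not $f$, contrary to $m_X(h)\notin A_X(h)$.
In case (e), the $Y$-span of $e$ contains $[f,h-1]$ but not $h$, contrary to $f<m_Y(h)$.
In case (c), $e\in Y$ is below $y_f$ and $y_h$, so $x_f'\le e\le y_f'$, which is false.
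In case (d), $e\in X$ is above $x_f'$ and $x_h'$, so $x_h\le e\le y_h$, which is false.
Thus, the two paths share an element $c(h)$.
It lies outside $X\cup Y$, because (c) and (d) are excluded.
\end{proof}

\begin{proposition}\label{prop:neutral}
Let $c\in P\setminus Y$, let $1\le g<h\le k$, and suppose that $x_h'\le c\le y_h$.
\begin{enumerate}
\item\label{neutral:m} If $x_g\le c$, then $m_X(h)\le g$. If $x_g'\le c$, then $m_X(h)\le g+1$.
\item\label{neutral:A} If $x_g\le c\le y_g'$, then $g+1\in C_X(h)$.
\end{enumerate}
\end{proposition}
\begin{proof}
On a witnessing path through $c$, every element of $Y$ is above $c$.

For~\ref{neutral:m}, let $x\in\{x_g,x_g'\}$ be below $c$.
As $x_h\nleq y_h$, we have $x\ne x_h$, so $x\lt x_h$.
Apply Proposition~\ref{prop:crossing} to a path from $x$ through $c$ to $y_h$ and a path from $x_h$ to $y_h'$.
Since $x_h\nleq y_h$, we get (c) or (d), and (c) would give $x_h'\le c\le y_h'$.
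So some $e\in X$ is above $x$ and $x_h$ and below $y_h'$.
Its span does not contain $h$.
It contains $[g,h-1]$ if $x=x_g$, and $[g+1,h-1]$ if $x=x_g'$.
This proves~\ref{neutral:m}, the second assertion being trivial when $g+1=h$.

For~\ref{neutral:A}, apply Proposition~\ref{prop:crossing} to a path from $x_g'$ to $y_g$ and a path from $x_h'$ through $c$ to $y_g'$.
Since $x_g'\nleq y_g'$, we get (b) or (e), and (e) would give $x_g\le c\le y_g$.
So some $e\in X$ is above $x_g'$ and $x_h'$ and below $y_g$.
Its span contains $[g+1,h]$ but not $g$.
Hence, $g+1\in A_X(h)$, and $g+1>m_X(h)$ by~\ref{neutral:m}.
\end{proof}

\begin{proposition}\label{prop:injective}
The elements $c(h)$, for deficient $h$, are pairwise distinct.
\end{proposition}
\begin{proof}
Suppose that $c=c(h_0)=c(h)$ with $h_0<h$.
By duality, we may assume that $h$ has type $Y$.

If $h_0$ has type $X$, then $x_g\le c\le y_g'$ holds for both $g=m_Y(h_0)-1$ and $g=h_0$.
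Proposition~\ref{prop:neutral}\ref{neutral:A} gives $|C_X(h)|\ge2$, a contradiction.

So $h_0$ has type $Y$.
Let $f=m_X(h)-1$ and $f_0=m_X(h_0)-1$.
Since $x_{f_0}'\le c$, Proposition~\ref{prop:neutral}\ref{neutral:m} for $h$ gives $f\le f_0<h_0$.
Since $x_f'\le c$, the same statement for $h_0$ gives $f_0\le f$.
Thus, $m_X(h)=m_X(h_0)\le h_0$.
The $X$-span $[m_X(h),h-1]$ contains $h_0$, so $m_X(h_0)\in A_X(h_0)$.
This contradicts Proposition~\ref{prop:deficient}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exposed}]
Let $k$ be the largest length of a chain of crosses.
By Proposition~\ref{prop:cover}, it suffices to show that $|P|\ge4k+2$.
This is clear for $k=0$.
Otherwise, use the notation above, and let $D$ be the number of deficient indices.
By Proposition~\ref{prop:deficient}, we have $\sum_h(|C_X(h)|+|C_Y(h)|)\ge2k-D$.
So Proposition~\ref{prop:charge} and its dual give $2k-D$ elements of $X\cup Y$ with nonempty spans.
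The $2k+2$ elements $x_1,\dots,x_k,x_k',y_1,\dots,y_k,y_k'$ have empty spans, because elements related by $\lt$ are incomparable.
Proposition~\ref{prop:injective} gives $D$ elements outside $X\cup Y$.
\end{proof}

\subsection{The two sides of a waist}

\begin{proof}[Proof of Lemma~\ref{lem:waist}]
As $u$ and $v$ are incomparable, no witnessing path leaves $E_1$ and returns to it.
So the cover graph of $E_1$ is a subgraph of that of $P$.
By (w3), it stays planar when we add the edge $uv$, drawn along a path in $E_2$.
The pairs exposed to $(v,u)$ lie in $E_1$, so by Theorem~\ref{thm:exposed}, they can be partitioned into $d_1=\lfloor(|E_1|+2)/4\rfloor$ reversible sets, some possibly empty.
Note that $d_1\ge2\delta+8$.

Let $J$ be the set of all $(x,y)\in\Inc(P)$ with $x\in E_2\setminus\dn v$.
In such a pair, $x\in\up u$ or $x$ is one of the $\delta$ elements incomparable with $u$ and $v$.
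The pairs of the second sort need $\delta$ reversible sets.
Those with $x\in\up u$ and $y\notin\up u$ need one, by Observation~\ref{obs:rev}\ref{rev:rect}.
Those with $x,y\in\up u$ need three, by Theorem~\ref{thm:zero}.
Hence, $J$ is a union of $\delta+4$ reversible sets.
Dually, so is the set $J'$ of all $(x,y)\in\Inc(P)$ with $y\in E_2\setminus\up u$.

By (w1) and (w2), we have $\up u\cap\up v=\dn u\cap\dn v=\emptyset$, and every path between $E_1$ and $E_2$ contains $u$ or $v$.
So no element of $E_2\setminus\dn v$ is below an element of $\up v$, and no element of $\dn u$ is below an element of $E_2\setminus\up u$.
By Observation~\ref{obs:rev}\ref{rev:merge}, we can merge each of the $2\delta+8$ sets covering $J\cup J'$ with a different one of our $d_1$ sets.
Thus, $d_1$ reversible sets cover $J$, $J'$, and the pairs exposed to $(v,u)$.

Symmetrically, $d_2=\lfloor(|E_2|+2)/4\rfloor$ reversible sets cover the pairs exposed to $(u,v)$, the pairs with $x\in E_1\setminus\dn u$, and the pairs with $y\in E_1\setminus\up v$.
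An incomparable pair with $x\in\dn u\cup\dn v$ and $y\in\up u\cup\up v$ is exposed to $(v,u)$ or to $(u,v)$.
Therefore, all of $\Inc(P)$ is covered, and
\[\dim(P)\le d_1+d_2\le\frac{|E_1|+|E_2|+4}{4}=\frac{|P|+6}{4}.\qedhere\]
\end{proof}

\section{Segments and frames}\label{sec:frames}

\subsection{Segments}
A \emph{segment} of a poset $P$, with \emph{terminals} $v,u,v',u'$, is a set $\Sigma$ with a partition into sets $V$, $U$, $\{x_1\},\{y_1\},\dots,\{x_j\},\{y_j\}$, where $j\ge1$, such that
\begin{enumerate}[label=\textup{(s\arabic*)}]
\item $V$ has least element $v$ and greatest element $v'$, $U$ has least element $u'$ and greatest element $u$, and every element of $V$ is incomparable with every element of $U$;
\item for each $i\in[j]$, $x_i$ is minimal in $P$, $y_i$ is maximal in $P$, and the two are incomparable;
\item every edge with exactly one end in $\Sigma$ enters $v$ or $u'$, or leaves $v'$ or $u$;
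\item $|\Sigma|\ge4j+2$.
\end{enumerate}

\begin{proposition}\label{prop:contract}
If $\Sigma$ is a segment of a planar poset $P$, then $P'=(P\setminus\Sigma)\cup\{v',u\}$ is planar, $|P'|<|P|$, and $\exc(P')\ge\exc(P)$.
\end{proposition}
\begin{proof}
Deleting all $x_i$ and $y_i$ leaves a planar poset, in which $V$ and $U$ are autonomous by (s1) and (s3).
Next, delete the elements of $V\setminus\{v'\}$ from the top down.
At the time of its deletion, each has $v'$ as its only upper cover.
Do the same with $U\setminus\{u\}$.
By Observation~\ref{obs:delete}, the result $P'$ is planar.
Theorems~\ref{thm:hiraguchi} and~\ref{thm:zero} give $\dim(P)\le j+\max\{\dim(P'),3\}$, and (s4) gives $|P'|\le|P|-4j$.
\end{proof}

\subsection{Frames}
A \emph{frame} is a poset $F$ with elements $w<w'$ and $z'<z$ such that $w\nleq z$, $z'\nleq w'$, and the cover graph of $F$ together with the edges $wz$ and $w'z'$ is planar.
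Let
\[V=\up w\cap\dn w',\qquad U=\up z'\cap\dn z,\qquad A=\dn w'\cap\dn z,\qquad B=\up w\cap\up z'.\]
These four sets are pairwise disjoint, and no element of $V$ is comparable with an element of $U$.
An incomparable pair in $A\times B$ is \emph{full}.
The rest of this section proves the following.

\begin{lemma}\label{lem:frame}
Let $\Delta$ be a positive integer and let $F$ be a frame with $|F|\ge\Delta$.
Then either the full pairs can be covered by at most $(|F|-\Delta)/4$ reversible sets, or there are
\begin{itemize}[noitemsep,topsep=2pt]
\item a witnessing path $W$ through elements $w=v_0<\dots<v_b=w'$,
\item a witnessing path $Z$ through elements $z'=u_b<\dots<u_0=z$, and
\item sets $\Sigma_1,\dots,\Sigma_b$ with $\Sigma_i\cap(W\cup Z)=W[v_{i-1},v_i]\cup Z[u_i,u_{i-1}]$,
\end{itemize}
such that the following hold for $\Sigma_{i,j}=\Sigma_{i+1}\cup\dots\cup\Sigma_j$ and $M=\Sigma_{0,b}$.
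\begin{enumerate}[label=\textup{(f\arabic*)}]
\item $|F\setminus M|<\Delta$. For each $i\in[b]$, we have $|\Sigma_i|<17\Delta$, and any two elements of $\Sigma_i$ are joined by a path in $\Sigma_i\cup(F\setminus M)$.
\item For $0<i<b$, we have $\Sigma_{0,i}=M\cap(\dn v_i\cup\up u_i)$ and $\Sigma_{i,b}=M\cap(\up v_i\cup\dn u_i)$.
These two sets intersect in $\{u_i,v_i\}$, and every edge within $M$ lies within one of them.
\item If $0<i<j<b$ and $\Sigma_{i,j}$ has no neighbor in $F\setminus M$, then $\Sigma_{i,j}$ is a segment of $F$ with terminals $v_i,u_i,v_j,u_j$.
\end{enumerate}
\end{lemma}

Fix a planar drawing with the edges $wz$ and $w'z'$.
Witnessing paths $W$ from $w$ to $w'$ and $Z$ from $z'$ to $z$ form a cycle with these two edges.
Call its sides $\Omega_1$ and $\Omega_2$.
We choose $W$ and $Z$ so that
\begin{equation}\label{eq:extreme}
V\cap\Omega_1=\emptyset\quad\text{and}\quad U\cap\Omega_2=\emptyset.
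\end{equation}
To see that this is possible, start with any $W$ and $Z$.
An element of $V\cap\Omega_1$ lies on a witnessing path with both ends on $W$ and with interior in $\Omega_1$.
Rerouting $W$ along this path shrinks $\Omega_1$, and we repeat until $V\cap\Omega_1=\emptyset$.
Then we reroute $Z$ in the same way until $U\cap\Omega_2=\emptyset$.
Each region that this adds to $\Omega_1$ is cut off from $W$ by a cycle in $U$, so it contains no element of the connected set $V$.

\subsection{Covering the full pairs}
Let $\alpha(x)$ and $\alpha'(x)$ be the least elements of $W$ and of $Z$ that are above $x$.
Let $\beta(y)$ and $\beta'(y)$ be the greatest elements of $W$ and of $Z$ that are below $y$.
We use these symbols whenever they are defined.
For $x\in A$, fix witnessing paths from $x$ to $\alpha(x)$ and to $\alpha'(x)$, called the \emph{$W$-spoke} and the \emph{$Z$-spoke} of $x$.
For $y\in B$, fix spokes from $\beta(y)$ and from $\beta'(y)$ to $y$.
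Each spoke meets $W\cup Z$ only in one end.

We say that $(x,y)\in A\times B$ is \emph{carried by $W$} if $\alpha(x)\le\beta(y)$, and \emph{carried by $Z$} if $\alpha'(x)\le\beta'(y)$.
In both cases $x\le y$.
Conversely, if $x\le y$ and the two lie on different sides, then $(x,y)$ is carried by $W$ or $Z$.

\begin{proposition}\label{prop:junction}
Let $x\in A$ and $y\in B$ lie on the same side, and suppose that neither $W$ nor $Z$ carries $(x,y)$.
Then this side contains an element $c$ on a spoke of $x$, with $x\le c\le y$, such that
\begin{itemize}[noitemsep,topsep=2pt]
\item $c\in V$, $\alpha(c)=\alpha(x)$, and $\beta(c)=\beta(y)$, or
\item $c\in U$, $\alpha'(c)=\alpha'(x)$, and $\beta'(c)=\beta'(y)$.
\end{itemize}
\end{proposition}
\begin{proof}
The elements $\beta(y),\alpha(x),\beta'(y),\alpha'(x)$ are distinct and appear on the cycle in this order.
So a spoke of $x$ meets a spoke of $y$ in an element $c$ off the cycle.
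As $V$ and $U$ are incomparable, these are two $W$-spokes or two $Z$-spokes, which gives the two alternatives.
\end{proof}

In particular, $x\le y$ whenever $x\in A$ and $y\in B$ lie on the same side.
Thus, the elements of a full pair $p=(x_p,y_p)$ lie on different sides.
We say that $p$ is of \emph{kind} $i$ if $x_p\in\Omega_i$.
Let
\[I_p=W[\beta(y_p),\alpha(x_p)]\quad\text{and}\quad J_p=Z[\beta'(y_p),\alpha'(x_p)].\]
Each of these paths has at least one edge.
Write $I_p<I_q$ if $W$ carries $(x_p,y_q)$, and $J_p<J_q$ if $Z$ carries $(x_q,y_p)$.
In both cases, the symbol means that all edges of the first path are closer to $wz$, along $W$ or $Z$, than all edges of the second.
Define a strict partial order on the full pairs by
\[p\prec q\iff I_p<I_q\text{ and }J_p<J_q.\]

Consider a strict alternating cycle of full pairs of one kind.
Each of its relations is carried by $W$ or $Z$.
Two relations carried by the same path would produce a further relation, contrary to strictness.
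So the cycle consists of two pairs, and they are comparable in $\prec$.
Hence, every $\prec$-antichain of full pairs of one kind is reversible.

For $i\in\{1,2\}$, let $\Pi_i$ be a longest $\prec$-chain of full pairs of kind $i$.
Let $\Pi=\Pi_1\cup\Pi_2$ and $d=|\Pi|$.
A poset of height $h$ is a union of $h$ antichains, so the full pairs can be covered by $d$ reversible sets.
In proving Lemma~\ref{lem:frame}, we may therefore assume that
\begin{equation}\label{eq:tight}
|F|<4d+\Delta,
\end{equation}
and in particular that $d\ge1$.

\subsection{Almost tight frames}
The $2d$ elements $x_p,y_p$ for $p\in\Pi$ are distinct, and $x_p\le y_q$ for all distinct $p,q\in\Pi$.
If $(x_p,y_q)$ is not carried, then $p$ and $q$ are of different kinds, and Proposition~\ref{prop:junction} provides an element $c(p,q)$, which we call a \emph{junction}.
Different ordered couples $(p,q)$ have different junctions.
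Indeed, the side of $c(p,q)$ determines the kinds of $p$ and $q$, and each of $\alpha,\alpha',\beta,\beta'$ takes distinct values on the pairs of one $\Pi_i$.

Call distinct $p,q\in\Pi$ \emph{$W$-twins} if $I_p$ and $I_q$ consist of the same single edge, and \emph{$Z$-twins} if this holds for $J_p$ and $J_q$.
Twins are of different kinds, so each pair has at most one twin of each sort.

\begin{proposition}\label{prop:twins}
No pair in $\Pi$ has both a $W$-twin and a $Z$-twin.
\end{proposition}
\begin{proof}
A junction of two $W$-twins cannot belong to $V$, as it would lie strictly between the ends of a cover relation.
So it belongs to $U$, and it lies in $\Omega_1$ by~\eqref{eq:extreme}.
Likewise, a junction of two $Z$-twins lies in $\Omega_2$.

Suppose that $q$ has a $W$-twin $p$ and a $Z$-twin $r$.
If $p=r$, then $c(p,q)$ exists and lies on both sides, which is absurd.
If $p\prec r$, then $I_p=I_q<I_r$ and $J_p<J_q=J_r$.
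So $c(p,q)$ and $c(r,q)$ exist, and both lie on the side of $y_q$.
If $r\prec p$, then $c(q,p)$ and $c(q,r)$ exist, and both lie on the side of $x_q$.
Either case contradicts the first paragraph.
\end{proof}

Let $\Gamma_1,\dots,\Gamma_b$ be the components of the incomparability graph of $(\Pi,\prec)$.
As in any poset, they can be numbered so that $p\prec q$ whenever $p\in\Gamma_i$, $q\in\Gamma_j$, and $i<j$.
Let $v_0=w$, $u_0=z$, $v_b=w'$, and $u_b=z'$.
For $0<i<b$, let $v_i$ be the greatest $\alpha(x_p)$ and let $u_i$ be the least $\beta'(y_p)$, over all $p\in\Gamma_1\cup\dots\cup\Gamma_i$.
Put $W_i=W[v_{i-1},v_i]$ and $Z_i=Z[u_i,u_{i-1}]$.
Then $I_p\subseteq W_i$ and $J_p\subseteq Z_i$ for $p\in\Gamma_i$.
Let $\Sigma_i$ consist of $W_i$, $Z_i$, the elements $x_p,y_p$ for $p\in\Gamma_i$, and the junctions $c(p,q)$ for $p,q\in\Gamma_i$.

\begin{proposition}\label{prop:link}
If $|\Gamma_i|=j$, then $|\Sigma_i|\ge4j+2+\max\{0,(j-2)/4\}$.
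\end{proposition}
\begin{proof}
Let $e_W$ be the number of unordered couples $\{p,q\}\subseteq\Gamma_i$ such that $I_p$ and $I_q$ share an edge, and let $\tau_W$ be the number of those that are $W$-twins.
Define $e_Z$ and $\tau_Z$ likewise.
Let $e=e_W+e_Z$ and $\tau=\tau_W+\tau_Z$, and let $o$ be the number of junctions in $\Sigma_i$.

The path $W$ carries at most one of $(x_p,y_q)$ and $(x_q,y_p)$, and it carries neither if $I_p$ and $I_q$ share an edge.
The same holds for $Z$.
Thus, $o\ge e\ge\tau$.
If both $(x_p,y_q)$ and $(x_q,y_p)$ are carried, then $p$ and $q$ are comparable in $\prec$.
So every edge of the incomparability graph contributes a junction, and $o\ge j-1$.
By Proposition~\ref{prop:twins}, we have $\tau\le j/2$.
Altogether, $o-\tau\ge\max\{0,j/2-1\}$.

Select the first edge of $I_p$ for each $p\in\Gamma_i$ of kind $1$, and the last edge for each $p\in\Gamma_i$ of kind $2$.
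Make a second selection with the kinds exchanged.
Two pairs receive the same edge in a selection only if they are counted by $e_W$, and in both selections only if they are $W$-twins.
So one of the selections shows that $W_i$ has at least $j-(e_W+\tau_W)/2$ edges.
The analogous bound holds for $Z_i$, and therefore
\[|\Sigma_i|\ge2j+\Bigl(2j-\frac{e+\tau}2+2\Bigr)+o\ge4j+2+\frac{o-\tau}2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:frame}]
By construction, $\Sigma_i\cap\Sigma_{i+1}=\{u_i,v_i\}$, and there are no other intersections among $\Sigma_1,\dots,\Sigma_b$.

We begin with (f2), writing $v=v_i$ and $u=u_i$.
The choice of $v$ and $u$ and Proposition~\ref{prop:junction} give $\Sigma_{0,i}\subseteq\dn v\cup\up u$ and $\Sigma_{i,b}\subseteq\up v\cup\dn u$.
Suppose that an element of $M\setminus\{u,v\}$ belongs to both right-hand sides.
Then it is below both $u$ and $v$, or above both.
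So it belongs to $A\cup B$, and it is $x_p$ or $y_p$ for some $p\in\Pi$.
But $x_p$ is below one of $u,v$ and $y_p$ is above one of them, so $x_p\le y_p$, a contradiction.
This proves the two equalities.
Now let $r\in\Sigma_{0,i}\setminus\{u,v\}$ and $r'\in\Sigma_{i,b}\setminus\{u,v\}$.
By the equalities, $r\notin\up v\cup\dn u$ and $r'\notin\dn v\cup\up u$.
It follows that
\begin{equation}\label{eq:through}
r<r'\text{ implies }r<v<r',\qquad r'<r\text{ implies }r'<u<r.
\end{equation}
In particular, $rr'$ is not an edge, and (f2) holds.

For (f1), let $\sigma_i=|\Sigma_i|-4|\Gamma_i|-2$, which is nonnegative by Proposition~\ref{prop:link}.
Then $|M|=4d+2+\sum_i\sigma_i$.
By~\eqref{eq:tight}, we have $|F\setminus M|<\Delta$ and $\sigma_i<\Delta-2$.
Proposition~\ref{prop:link} gives $|\Gamma_i|\le4\sigma_i+2$, so $|\Sigma_i|\le17\sigma_i+10<17\Delta$.
A spoke of $x_p$ or $y_p$, for $p\in\Gamma_i$, has both ends in $\Sigma_i$.
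By (f2) and~\eqref{eq:through}, an element of $M\setminus\Sigma_i$ on this spoke would make $u_{i-1},v_{i-1}$ or $u_i,v_i$ comparable.
So these spokes lie in $\Sigma_i\cup(F\setminus M)$.
Together with $W_i$ and $Z_i$, they form a connected graph containing $\Sigma_i$.
This proves (f1).

For (f3), partition $\Sigma=\Sigma_{i,j}$ into $\Sigma\cap V$, $\Sigma\cap U$, and the singletons $\{x_p\},\{y_p\}$.
Condition (s1) follows from Proposition~\ref{prop:junction}.
Condition (s3) follows from (f2) for $i$ and for $j$, because all neighbors of $\Sigma$ lie in $M$.
Summing Proposition~\ref{prop:link} gives (s4).
A lower cover of $x_p\in\Sigma$ would lie in $M\cap A$, so it would be some $x_q$, and then $x_q<x_p\le y_q$, which is false.
Thus, $x_p$ is minimal, and dually $y_p$ is maximal.
This is (s2).
\end{proof}

\section{Reduction to a waist: rings}\label{sec:rings}

In this section, we prove Lemma~\ref{lem:reduction}.
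Fix $L$, a planar poset $P$ with a planar diagram, and a collar $\Sigma_0$.
Let $Q=P\setminus\Sigma_0$ and $q=|Q|$.
Below, $\varepsilon$, $K$, and $\Delta$ are absolute constants, $\ell$ depends only on $L$, and $q$ is assumed to be sufficiently large in terms of $L$.

Suppose first that $\dim(Q)\le q/8$.
Apply Proposition~\ref{prop:replace} to $Q$, which has at most four outside neighbors.
The resulting reduct $P'$ keeps $\Sigma_0$, and it satisfies $|P'|\le|P|-q+256$ and $\dim(P)\le\dim(P')+q/8+32$.
So $\exc(P')\ge\exc(P)+q/2-384\ge\exc(P)+L$, and we are done.
From now on, assume that $\dim(Q)>q/8$.

\subsection{Concentric cycles}
Apply Theorem~\ref{thm:kelly} with $k=\lceil q/1000\rceil$.
Let $W^*$ be a witnessing path from $a_1$ to $b_k$ through all the $v_i$, and let $Z^*$ be a witnessing path from $a_k$ to $b_1$ through all the $u_i$.
Since $a_1\nleq b_1$ and $a_k\nleq b_k$, no element of $W^*$ is comparable with an element of $Z^*$.

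For $i\in[3,k-2]$, let $\alpha_i$ and $\alpha_i'$ be the least elements of $W^*$ and of $Z^*$ above $a_i$.
Let $\beta_i$ and $\beta_i'$ be the greatest elements of $W^*$ and of $Z^*$ below $b_i$.
For $i<j$, we have
\[\beta_i<\alpha_i\le\beta_j<\alpha_j\quad\text{and}\quad\beta_j'<\alpha_j'\le\beta_i'<\alpha_i'.\]
Fix witnessing paths from $a_i$ to $\alpha_i$ and $\alpha_i'$, and from $\beta_i$ and $\beta_i'$ to $b_i$.
Each of these four \emph{spokes} meets $W^*\cup Z^*$ only in one end.
Let $R_i^+$ be the union of the four spokes, $W^*[\beta_i,\alpha_i]$, and $Z^*[\beta_i',\alpha_i']$.

An element of $W^*\cup Z^*$ lies in at most two of the graphs $R_i^+$.
Any other element lies on at most one spoke of each of the four sorts.
For example, if it lies on the spoke from $a_i$ to $\alpha_i$, then $\alpha_i$ is the least element of $W^*$ above it.
Thus, every element lies in at most four of the graphs $R_i^+$.

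Each $R_i^+$ is connected and contains $a_i\in Q$, so at most $16$ of them meet the collar $\Sigma_0$.
At least $k/2$ remain, and their total size is at most $4q$.
So at least $k/4$ of them have at most $16000$ elements, and each of those meets at most $48000$ others.
Choosing greedily, we obtain more than $\varepsilon q+1$ pairwise disjoint graphs $R_i^+$ within $Q$, where $\varepsilon>0$ is an absolute constant.
We discard all other indices and renumber the chosen ones as $0,\dots,r$, keeping their order.
So $r\ge\varepsilon q$, and now $\alpha_i<\beta_j$ and $\alpha_j'<\beta_i'$ for $i<j$.

Replace $a_i$ by the last common element of its two spokes, and $b_i$ by the first common element of its two spokes, and shorten the spokes accordingly.
We still have $a_i\nleq b_i$, so the spokes of $a_i$ avoid those of $b_i$.
The six paths now form a cycle $R_i$, which we call a \emph{ring}.
It passes through
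\[\beta_i,\ \alpha_i,\ a_i,\ \alpha_i',\ \beta_i',\ b_i\]
in this cyclic order.
The elements $a_i$ and $b_i$ split $R_i$ into the \emph{$W$-arc}, which contains $\alpha_i$ and $\beta_i$, and the \emph{$Z$-arc}, which contains $\alpha_i'$ and $\beta_i'$.
Both arcs include $a_i$ and $b_i$.

The rings before $R_j$, the part of $W^*$ strictly below $\beta_j$, and the part of $Z^*$ strictly above $\alpha_j'$ form a connected graph when $j>0$.
It avoids $R_j$ and is adjacent to $\beta_j$ and $\alpha_j'$.
When $j<r$, the later rings and the two other parts of $W^*\setminus R_j$ and $Z^*\setminus R_j$ form a connected graph adjacent to $\alpha_j$ and $\beta_j'$.
These two graphs are disjoint, and their attachments alternate along $R_j$.
Hence, $R_j$ has all earlier rings on one side and all later rings on the other.

Consequently, the rings cut the sphere into a disk, $r$ annuli, and another disk, in this order.
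Give \emph{position} $j$ to the elements of $R_j$, position $j+\frac12$ to the elements strictly between $R_j$ and $R_{j+1}$, and positions $-\frac12$ and $r+\frac12$ to the elements in the two disks.
Along an edge, the position changes by at most $1$ and does not skip an integer.

For $0<j<r$, call $s\in R_j$ \emph{forward} if it is above an element of $R_{j-1}$ and below an element of $R_{j+1}$.
Call it \emph{backward} if it is above an element of $R_{j+1}$ and below an element of $R_{j-1}$.

\begin{proposition}\label{prop:turn}
Let $0<j<r$.
No forward element of $R_j$ lies on the $Z$-arc, and no backward element lies on the $W$-arc.
Moreover, a forward and a backward element of $R_j$ are always incomparable.
\end{proposition}
\begin{proof}
Every element of $R_{j-1}$ is above one of $a_{j-1},\beta_{j-1},\beta_{j-1}'$.
None of these three is below $\alpha_j'$, because $\alpha_j'<\beta_{j-1}'\le b_{j-1}$ and $W^*$ is incomparable with $Z^*$.
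The same reasoning applies in three symmetric situations, and it shows that
\begin{equation}\label{eq:rings}
R_{j-1}\cap(\dn\alpha_j'\cup\up\beta_j)=\emptyset\quad\text{and}\quad R_{j+1}\cap(\dn\alpha_j\cup\up\beta_j')=\emptyset.
\end{equation}
The $Z$-arc lies in $\dn\alpha_j'\cup\up\beta_j'$, and the $W$-arc lies in $\dn\alpha_j\cup\up\beta_j$.
This gives the first assertion.

Let $s$ be forward and $s'$ backward, so $s$ is on the $W$-arc and $s'$ is on the $Z$-arc.
If $s\le s'$, then both lie between two elements of $R_{j-1}$.
By~\eqref{eq:rings}, we have $\beta_j\nleq s$ and $s'\nleq\alpha_j'$, which forces $a_j\le s\le s'\le b_j$.
If $s'\le s$, then both lie between two elements of $R_{j+1}$.
By~\eqref{eq:rings}, we have $\beta_j'\nleq s'$ and $s\nleq\alpha_j$, which forces $a_j\le s'\le s\le b_j$.
Both conclusions are false.
\end{proof}

In particular, no witnessing path goes from a ring $R_i$ to $R_{i+2}$ or $R_{i-2}$ and then back to $R_i$.

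\subsection{Chunks and their frames}
Let
\[K=\lceil64/\varepsilon\rceil,\qquad\Delta=K^4+2^{K+3}+17K+5,\qquad\Lambda=18\Delta(L+7),\qquad\ell=(\Delta+2)(2\Lambda+10).\]
For $j\in[0,r-\ell]$, the \emph{chunk} starting at $j$ is the set of elements with positions from $j$ to $j+\ell$.
Its \emph{core} consists of those with positions strictly between $j+3$ and $j+\ell-3$, and its \emph{margin} consists of the others.
A chunk is \emph{good} if it lies in $Q$, it has at most $K\ell$ elements, and its margin has at most $K$ elements.

There are at least $\varepsilon q/2$ chunks.
The collar $\Sigma_0$ avoids all rings, so its elements have a common position, and at most $\ell+1$ chunks meet it.
Each element of $Q$ lies in at most $2\ell$ chunks and in at most $8$ margins.
So at most $10q/K<\varepsilon q/4$ of the other chunks fail to be good.
As $q$ is large, we can fix $\ell$ pairwise disjoint good chunks.

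We associate a frame $F$ with each of them.
To simplify the notation, shift the indices so that the chunk starts at $0$.
Take the elements with positions strictly between $1$ and $\ell-1$, with the edges between them directed upwards.
Add new vertices $w,z,w',z'$, and for each element $p$ taken, add an edge
\begin{itemize}[noitemsep,topsep=2pt]
\item from $w$ to $p$, if $p$ covers a forward element of $R_1$;
\item from $p$ to $z$, if $p$ is covered by a backward element of $R_1$;
\item from $p$ to $w'$, if $p$ is covered by a forward element of $R_{\ell-1}$;
\item from $z'$ to $p$, if $p$ covers a backward element of $R_{\ell-1}$.
\end{itemize}
Let $F$ be the reachability order of this digraph.
Give position $1$ to $w,z$ and position $\ell-1$ to $w',z'$.

\begin{proposition}\label{prop:chunk}
The poset $F$ is a frame with $|F|\ge\Delta$, and the following hold for the core $S$.
\begin{enumerate}
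\item\label{chunk:same} $P$ and $F$ induce the same order on $S$ and have the same edges incident with $S$.
\item\label{chunk:out} Let $p\in S$.
If $p$ is below, in $P$, an element with position at most $0$, then $p\le z$ in $F$; if it is above such an element, then $w\le p$ in $F$.
Likewise, if $p$ is below an element with position at least $\ell$, then $p\le w'$ in $F$; if it is above such an element, then $z'\le p$ in $F$.
\end{enumerate}
\end{proposition}
\begin{proof}
The paths $W^*$ and $Z^*$ give $w<w'$ and $z'<z$.
Proposition~\ref{prop:turn} gives $w\nleq z$ and $z'\nleq w'$.
Contract the $Z$-arc of $R_1$ to $z$ and the rest of $R_1$ to $w$, and contract $R_{\ell-1}$ similarly to $z'$ and $w'$.
By Proposition~\ref{prop:turn}, this exhibits the cover graph of $F$, together with $wz$ and $w'z'$, as a minor of the cover graph of $P$.
So $F$ is a frame.
It contains $\ell-3\ge\Delta$ rings.

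A witnessing path that starts and ends in $S$ cannot reach $R_1$, as it would go from $R_3$ to $R_1$ and back.
For the same reason, it cannot reach $R_{\ell-1}$.
This proves the statement about the order in~\ref{chunk:same}, and the statement about the edges is clear.
For~\ref{chunk:out}, consider a witnessing path from $p$ to position at most $0$.
Its first element on $R_1$ is backward.
Before this element, the path avoids $R_{\ell-1}$, since it cannot go from $R_{\ell-3}$ to $R_{\ell-1}$ and back.
Thus, $p\le z$ in $F$.
The other three statements are symmetric.
\end{proof}

Let $S_1,\dots,S_\ell$ be the cores of our chunks in the order of their positions, and let $F_1,\dots,F_\ell$ be the frames.
We apply Lemma~\ref{lem:frame} to each frame and distinguish two cases.

\subsection{All frames have spare elements}
Suppose that for every $h\in[\ell]$, the full pairs of $F_h$ can be covered by at most $(|F_h|-\Delta)/4$ reversible sets.
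Note that $|F_h|\le|S_h|+K+4$.
We cover all incomparable pairs of $P$ that have an element in some core.

The outside neighbors of $S_h$ lie in the margin.
By Proposition~\ref{prop:replace}\ref{replace:pairs}, the pairs with exactly one element in $S_h$ need at most $2^{K+1}$ reversible sets.
By Proposition~\ref{prop:chunk}\ref{chunk:same}, the pairs within $S_h$ that are full in $F_h$ need at most $(|S_h|+K+4-\Delta)/4$.

A pair $(x,y)$ within $S_h$ that is not full violates one of the four conditions $x\le z$, $x\le w'$, $w\le y$, and $z'\le y$ in $F_h$.
Consider the pairs that violate the first one.
For each $h$, group them by their first element into at most $K\ell$ reversible sets.
By Proposition~\ref{prop:chunk}\ref{chunk:out}, such a first element is not below any element of an earlier core.
So Observation~\ref{obs:rev}\ref{rev:merge} lets us merge the sets from different cores, and $K\ell$ reversible sets suffice for all $h$ together.
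The other three conditions are treated in the same way, as the failure of each excludes all relations between the cores in one direction.

Let $S=S_1\cup\dots\cup S_\ell$.
We have shown that
\[4\dim(P)\le4\dim(P\setminus S)+|S|+\ell\,(K+4-\Delta+2^{K+3}+16K).\]
No two cores are adjacent, so we can apply Proposition~\ref{prop:replace}\ref{replace:reduct} to $S_1,\dots,S_\ell$ in turn.
We obtain a planar reduct $P'$ that keeps $P\setminus S$, and hence $\Sigma_0$, with $|P'|\le|P|-|S|+\ell K^4$.
As $|S_h|\ge\Delta-K-4>K^4$, we have $|P'|<|P|$.
As $\dim(P\setminus S)\le\dim(P')$, we have
\[\exc(P')-\exc(P)\ge\ell\,(\Delta-K^4-2^{K+3}-17K-4)=\ell\ge L.\]
This proves Lemma~\ref{lem:reduction} in the first case.

\subsection{Some frame is almost tight}
Now suppose that the second outcome of Lemma~\ref{lem:frame} holds for one of the frames, say $F$.
We use the notation of that lemma, and we again let the chunk start at $0$.

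Since $|F\setminus M|<\Delta$, the choice of $\ell$ gives an integer $\rho$ such that all positions within $\Lambda+1$ of $\rho$ belong to the core and are taken by no element of $F\setminus M$.
The path $W$ has an element with position $\rho$, say in $\Sigma_m$.
Let $\Sigma_{i+1},\dots,\Sigma_j$ be the maximal run of consecutive sets that includes $\Sigma_m$ and has all its positions within $\Lambda$ of $\rho$.
Let $\Sigma=\Sigma_{i,j}$.

By (f1), the positions within one set $\Sigma_g$ differ by less than $18\Delta$, so the run exists.
As $w\in\Sigma_1$ and $w'\in\Sigma_b$, we have $0<i<j<b$.
Consecutive sets intersect, and each of $\Sigma_i$ and $\Sigma_{j+1}$ has a position further than $\Lambda$ from $\rho$.
It follows that $m-i\ge L$ and $j-m\ge L$, and that the position of $v_j$ differs from $\rho$ by more than $5$.

By the choice of $\rho$, the set $\Sigma$ lies in the core and has no neighbor in $F\setminus M$.
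So each of $\Sigma_{i+1},\dots,\Sigma_j$ is connected by (f1).
By (f3) and Proposition~\ref{prop:chunk}\ref{chunk:same}, $\Sigma$ is a segment of $P$ with terminals $v_i,u_i,v_j,u_j$.
It is disjoint from $\Sigma_0$, so Proposition~\ref{prop:contract} provides the reduct $P'$ required in Lemma~\ref{lem:reduction}.
It remains to find an $L$-long waist.

The connected set $\Sigma$ meets at least five rings.
One of them, $R$, avoids the four terminals, and then $R\subseteq\Sigma$ by (s3).
The paths $W[w,v_i]$ and $Z[u_i,z]$ meet $\Sigma$ only in terminals, so they avoid $R$.
Hence, $v_i$ and $u_i$ have smaller positions than $R$.
Similarly, $v_j$ and $u_j$ have larger positions than $R$.
Define
\begin{align*}
E_1&=\Sigma_{m,j}\cup\{p\in P\setminus\Sigma:\text{$p$ has a larger position than $R$}\},\\
E_2&=\Sigma_{i,m}\cup\{p\in P\setminus\Sigma:\text{$p$ has a smaller position than $R$}\}.
\end{align*}
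We claim that $(v_m,u_m,E_1,E_2)$ is a waist.
The elements $v_m$ and $u_m$ are incomparable by (s1).
An edge within $\Sigma$ lies in $E_1$ or $E_2$ by (f2).
Any other edge avoids $R$ and has its ends among the terminals and the elements outside $\Sigma$, so it also lies in $E_1$ or $E_2$.
This gives (w1).
By (f2), the edges leaving $v_m$ or entering $u_m$ lie in $E_1$, and the edges entering $v_m$ or leaving $u_m$ lie in $E_2$.
No witnessing path contains both $u_m$ and $v_m$, so (w2) follows.
Both $\Sigma_{i,m}$ and $\Sigma_{m,j}$ are connected, which gives (w3).

Finally, $\Sigma$ is a collar by (s3), all its elements are comparable with $u_m$ or $v_m$ by (f2), and each of $\Sigma_{i,m}$ and $\Sigma_{m,j}$ has at least $L$ elements.
Thus, the waist is $L$-long.
This finishes the proof of Lemma~\ref{lem:reduction}, and with it the proofs of Theorems~\ref{thm:main} and~\ref{thm:smallest}.\qed

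\end{document}
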